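\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\OO{{\mathcal O}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frm{{\mathfrak m}}
\newcommand\frn{{\mathfrak n}}
\newcommand\frv{{\mathfrak v}}
\newcommand\db{{\bar{\partial}}}
\newcommand\Def{{\rm Def}}
\newcommand\Gr{{\rm Gr}}

\begin{document}

\title[]{On Murphy's law for Calabi-Yau manifolds with balanced metrics}
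\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bogomolov-Tian-Todorov theorem fails in the strongest possible way when K\"ahler metrics are replaced by balanced ones. Up to a smooth factor, every singularity defined over $\Q$ is the Kuranishi space of a simply connected compact complex manifold of complex dimension 6 with trivial canonical bundle and a Chern-Ricci flat balanced metric. Every such singularity also occurs for a 2-step complex nilmanifold with a balanced metric. We obtain a cohomological counterpart for manifolds carrying both a balanced and an astheno-K\"ahler metric: after a shift of bidegrees, any finite sum of zigzags is a direct summand of the double complex of such a manifold, which can be taken to be a nilmanifold, or else simply connected with trivial canonical bundle. In particular, the Fr\"olicher spectral sequence of astheno-K\"ahler manifolds with balanced metrics can be arbitrarily non-degenerate.
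\end{abstract}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}\label{intro}

\noindent
Much of the interest in special Hermitian metrics comes from the hope that they retain some of the consequences of the K\"ahler condition. This is especially so for \emph{Calabi-Yau manifolds}, by which we mean compact connected complex manifolds with holomorphically trivial canonical bundle, K\"ahler or not. A K\"ahler Calabi-Yau manifold has a smooth Kuranishi space, by the theorem of Bogomolov, Tian and Todorov \cite{Tian,Todorov}, and its Fr\"olicher spectral sequence (FSS for short) degenerates at the first page. Our goal is to show that no weakened form of these properties, uniform in the dimension, survives in the presence of a balanced metric.

Recall that a Hermitian metric $F$ on a complex $n$-fold is \emph{balanced} if $dF^{n-1}=0$ \cite{Mi}, and \emph{astheno-K\"ahler} (AK) if $\partial\db F^{n-2}=0$ \cite{JY}. Manifolds with one metric of each kind were singled out by Sz\'ekelyhidi, Tosatti and Weinkove \cite{STW} in connection with the Calabi-Yau problem for balanced metrics. Basic examples are provided by \emph{complex nilmanifolds}, that is, nilmanifolds $\Gamma\backslash G$ with an invariant complex structure. They are all Calabi-Yau.

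\vskip.1cm

We first recall what is known about the two properties above.

On the one hand, the Kuranishi space of a Calabi-Yau manifold is still smooth under the $\partial\db$-lemma, or just under degeneration of the FSS at the first page (see \cite{Popovici,ACRT}). Obstructed examples were found among complex parallelizable manifolds, which are balanced, by Nakamura \cite{Nakamura}, Ghys \cite{Ghys} and Rollenske \cite{Ro-par}. All of these have infinite fundamental group. For complex nilmanifolds, small deformations are now known to be invariant in complete generality \cite{Ro-def,HST}, and moduli spaces are studied in \cite{Wehler}. In algebraic geometry, Vakil \cite{Vakil} showed that many moduli spaces satisfy \emph{Murphy's law}: they contain every singularity of finite type over $\Z$. His examples of manifolds with bad deformation spaces are of general type, and projective Calabi-Yau manifolds are a standard exception to the law.

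On the other hand, Bigalke and Rollenske \cite{BR} found nilmanifolds whose FSS degenerates arbitrarily late. Further examples are due to Latorre, Ugarte and Villacampa \cite{LUV} in the balanced case, and to Kasuya and Stelzig \cite{KS} in the pluriclosed case. In \cite[Section 6]{LU}, which is the starting point of this work, Latorre and Ugarte show that none of these nilmanifolds is AK, and they construct AK nilmanifolds with balanced metrics having $d_2\neq0$ or $d_3\ne0$. To our knowledge, no compact AK manifold with $d_r\neq0$ for some $r\geq4$ was known.

\vskip.15cm

In Section~\ref{sec:prelim} we fix the language of singularity types and collect the facts needed on deformations and on Hermitian metrics on torus bundles.

Section~\ref{sec:six} contains the main result, Theorem~\ref{main-six}: \emph{up to a smooth factor, every singularity defined over $\Q$ is the Kuranishi space of a simply connected Calabi-Yau manifold of complex dimension~$6$ with a Chern-Ricci flat balanced metric.} The idea is to cancel the canonical bundle of a surface of general type against the negative Hodge bundles of two twistor families of K3 surfaces, without changing its deformation theory. Such a cancellation over a curve is the basis of Fei's generalization \cite{Fei} of the Calabi-Gray manifolds. The singularities are supplied by Vakil's theorem. The new points are the construction of surfaces on which the cancellation is possible, and the proof that it preserves the singularity type.

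In Section~\ref{sec:nil} we prove, independently of Vakil's theorem, that \emph{Murphy's law also holds for $2$-step complex nilmanifolds with balanced metrics} (Theorem~\ref{main-nil}). Thus the spaces of complex structures on nilpotent Lie algebras, which have been classified in low dimensions, are in general as singular as arbitrary algebraic varieties over $\Q$. We encode polynomial equations by incidence conditions, following the idea of von Staudt and Mn\"ev \cite{Mnev}. At the end of the section we also answer a question in \cite{LU} on the first Betti number of strongly Gauduchon nilmanifolds.

In Section~\ref{sec:FSS} we add the AK condition. Theorem~\ref{main-FSS} says that \emph{every finite sum of zigzags, suitably shifted, is a direct summand of the double complex of a Calabi-Yau manifold with both an AK and a balanced metric.} The manifold can be chosen to be either simply connected or a nilmanifold. In particular, for each $\ell\geq3$ there is an AK nilmanifold of complex dimension $4\ell-1$ with a balanced metric on which $d_1,\ldots,d_\ell$ are all non-zero.

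We do not claim that these dimensions are optimal. In particular, we do not know whether Murphy's law holds for Calabi-Yau threefolds, and we do not prove it for the deformations of AK Calabi-Yau manifolds.

\section{Singularity types and Hermitian metrics on torus bundles}\label{sec:prelim}

\noindent
This section gathers standard material in the form in which it will be used.

\subsection{Singularity types}

\begin{definition}
Two germs of complex spaces have the same \textbf{singularity type} if they become isomorphic after multiplying each of them by a smooth germ. A \textbf{singularity defined over $\Q$} is the analytic germ, at a complex point, of a scheme of finite type over $\Q$.
\end{definition}

Germs are allowed to be non-reduced, so we work with deformations over local Artin $\C$-algebras $(A,\frm)$. For functors $D_1,D_2$ of Artin rings having hulls, we write $D_1\sim D_2$ if the hulls become isomorphic after adjoining power series variables. This is the case if there is a smooth morphism $D_1\to D_2$. The completion of the Kuranishi space of $X$ is a hull of $\Def(X)$, and formally isomorphic analytic germs are isomorphic \cite{Artin}. Hence $\sim$ detects the singularity type of Kuranishi spaces.

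\begin{theorem}\label{vakil} {\rm (\cite[Theorem 1.1]{Vakil})}
Every singularity defined over $\Q$ has the same type as the germ of the Hilbert scheme of $\PP^5$ at some smooth surface.
\end{theorem}

Vakil states this for points of schemes over $\Z$. The version for complex points follows because an embedding in $\C$ of a finitely generated field extends to every finitely generated extension.

We refer to \cite{Sernesi,Horikawa,BW,Ran} for the following facts. Here $\Def(P,\Sigma)$ denotes the functor of deformations of a manifold together with a submanifold.

\begin{lemma}\label{standard}
Let $P$ be a compact complex manifold and $P_A$ a deformation of $P$ over $A$.
\begin{itemize}
\item[\textit{(i)}] A line bundle $L$ on $P$ has at most one extension to $P_A$ if $H^1(P,\OO)=0$, and at least one if $H^2(P,\OO)=0$. If $H^1(P,L)=0$, then sections of an extension of $L$ lift along any surjection of Artin rings.
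\item[\textit{(ii)}] If $\Sigma\subset P$ is smooth of codimension $\geq2$, then blowing up gives $\Def(P,\Sigma)\cong\Def({\rm Bl}_\Sigma P)$.
\item[\textit{(iii)}] If $p\colon P\to Y$ satisfies $p_*\OO_P=\OO_Y$ and $R^1p_*\OO_P=0$, then $p_*\OO_{P_A}$ defines a deformation $Y_A$ of $Y$, and $p$ extends to $P_A\to Y_A$.
\item[\textit{(iv)}] If $P$ is projective, $\dim P\geq3$ and $H^2(P,\OO)=0$, then $\Def(D)\sim\Def(P)$ for every smooth member $D$ of a sufficiently high multiple of an ample linear system.
\end{itemize}
\end{lemma}

Let us recall the reason for (iv). The morphism $\Def(P,D)\to\Def(P)$ is smooth by (i). The morphism $\Def(P,D)\to\Def(D)$ is smooth because of the exact sequence
$$0\to T_P(-D)\to T_P(-\log D)\to T_D\to0$$
and the vanishing of $H^2(P,T_P(-D))$.

\subsection{Torus bundles}\label{subsec:bundles}

Let $B$ be a compact K\"ahler manifold of dimension $m\geq2$, let $\Lambda$ be a lattice of rank $2k$, and fix a decomposition $\Lambda_\C=W\oplus\overline W$. Let $\Theta$ be a closed $\Lambda_\R$-valued 2-form whose class comes from $H^2(B,\Lambda)$, and suppose that
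\begin{equation}\label{type}
\xi(\Theta)^{0,2}=0\quad\text{for every $\xi\in\Lambda_\C^*$ vanishing on $W$.}
\end{equation}
There is a principal $\Lambda_\R/\Lamb da$-bundle $\pi\colon X\to B$ with a connection $\theta$ of curvature $\Theta$. Choose a basis $\xi^1,\ldots,\xi^k$ of the annihilator of $W$ and put $\varphi^a=\xi^a(\theta)$. By \eqref{type}, the forms $\varphi^a$ and the $(1,0)$-forms of $B$ span the $(1,0)$-forms of a complex structure on $X$, of dimension $n=m+k$ (see \cite{Hofer}). We omit $\pi^*$ from the notation.

If $\Omega_B$ is a holomorphic volume form on $B$, then $\Omega_B\wedge\varphi^1\wedge\cdots\wedge\varphi^k$ is closed, so $X$ is Calabi-Yau. If $B$ is a torus and $\Theta$ is translation invariant, we take $\theta$ to be invariant, and $X$ is a complex nilmanifold which is at most 2-step.

The metrics in the next result are of the kind used in \cite{GP} and \cite{FGV}.

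\begin{proposition}\label{metrics}
Let $\omega$ be a K\"ahler form on $B$.
\begin{itemize}
\item[\textit{(i)}] If $\int_B\Theta\wedge\omega^{m-1}=0$, then $X$ has a balanced metric.
\item[\textit{(ii)}] Let $k=1$ and $d\varphi=\alpha+\beta$, with $\alpha$ and $\beta$ closed of bidegrees $(2,0)$ and $(1,1)$. If $\int_B(\beta\wedge\bar\beta-\alpha\wedge\bar\alpha)\wedge\omega^{m-2}=0$, then $X$ has an AK metric.
\end{itemize}
If $B$ is a torus and $\Theta,\omega$ are invariant, then these metrics can be chosen invariant.
\end{proposition}

\begin{proof}
For (i), solving a Laplace equation gives functions $u^a$ on $B$ such that $\psi^a=\varphi^a+\partial u^a$ satisfies $d\psi^a\wedge\omega^{m-1}=0$. Let $\eta=i\sum_a\psi^a\wedge\bar\psi^a$ and $F=\omega+\eta$. Then $F^{n-1}$ is a linear combination of $\omega^m\wedge\eta^{k-1}$ and $\omega^{m-1}\wedge\eta^k$, and both forms are closed.

For (ii), given a positive function $h$ on $B$ and $\varepsilon>0$, put
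$$F=h^{\frac1{m-1}}\,\omega+\varepsilon\,h^{-\frac{m-2}{m-1}}\,i\varphi\wedge\bar\varphi .$$
Then $F^{m-1}=h\,\omega^{m-1}+(m-1)\varepsilon\,\omega^{m-2}\wedge i\varphi\wedge\bar\varphi$. Since $\partial\db(\varphi\wedge\bar\varphi)=\beta\wedge\bar\beta-\alpha\wedge\bar\alpha$, we get
$$i\partial\db F^{n-2}=i\partial\db h\wedge\omega^{m-1}-(m-1)\varepsilon\,(\beta\wedge\bar\beta-\alpha\wedge\bar\alpha)\wedge\omega^{m-2}.$$
By hypothesis this vanishes for $h=1+\varepsilon h_1$, with a real function $h_1$ independent of $\varepsilon$. For small $\varepsilon$ we have $h>0$. In the invariant case we can take $u^a=0$ and $h_1=0$.
\end{proof}

\section{The Kuranishi spaces of balanced Calabi-Yau manifolds of complex dimension 6}\label{sec:six}

\noindent
We first realize a given singularity by a surface whose canonical bundle is pulled back from $\PP^1\times\PP^1$. Complete intersections and ramified covers are used here in the same spirit as in \cite{Vakil}. We then build a Calabi-Yau manifold over that surface.

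\subsection{Surfaces with two pencils}

\begin{lemma}\label{surface}
Every singularity defined over $\Q$ has the same type as the Kuranishi space of a simply connected projective surface $V$ with ample canonical bundle.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\PP^5$ be given by Theorem~\ref{vakil}, and let $P_5={\rm Bl}_\Sigma\PP^5$. Since $\PP^5$ is rigid, the local Hilbert functor is smooth over $\Def(\PP^5,\Sigma)$, which is $\Def(P_5)$ by Lemma~\ref{standard}\,(ii). Choose successive sufficiently ample smooth divisors $P_5\supset P_4\supset P_3\supset V$. By the Lefschetz theorem they are all simply connected, and $H^2(P_j,\OO)=0$ for $j\geq3$. Lemma~\ref{standard}\,(iv) gives $\Def(V)\sim\Def(P_5)$, and $K_V$ is ample by adjunction.
\end{proof}

For a map $h$ from $Y$ to a complex manifold, we denote by $\Def(Y,h)$ the functor of deformations of $Y$ together with $h$, the target being fixed.

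\begin{proposition}\label{pencils}
Let $V$ be a simply connected projective surface with ample canonical bundle. There are a simply connected projective surface $Y$, a finite map $h=(h_1,h_2)\colon Y\to\PP^1\times\PP^1$ and an even integer $N>0$ such that:
\begin{itemize}
\item[\textit{(i)}] $h_1$ and $h_2$ have connected fibres;
\item[\textit{(ii)}] $K_Y\cong h_1^*\OO(N)\otimes h_2^*\OO(N)$;
\item[\textit{(iii)}] $\Def(Y,h)\sim\Def(V)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $a$ such that $aK_V$ is very ample, $H^1(V,aK_V)=0$ and $\dim|aK_V|\geq3$. Choose two general pencils in $|aK_V|$. Their base loci are reduced and disjoint, and they have no common member. The first pencil has finitely many reducible members, and we may assume that these avoid the base points of the second.

Let $V'$ be the blow-up of all base points, with exceptional divisors $E_1,E_2$ corresponding to the two pencils. We obtain maps $f_j\colon V'\to\PP^1$ with connected fibres and with $F_j:=f_j^*\OO(1)=aK_V-E_j$. The map $f=(f_1,f_2)$ is finite. Indeed, a curve contracted by $f_1$ is a component of $E_2$, or the strict transform of an irreducible member of the first pencil, or that of a component of a reducible member. By our choices, $f_2$ contracts none of these. Hence $F_1+F_2$ is ample.

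For $N$ even and large, the line bundle $M=N(F_1+F_2)-K_{V'}$ is very ample, and
\begin{equation}\label{vanish}
H^1(V',2M)=0,\qquad H^1(V',T_{V'}\otimes M^{-1})=0,\qquad H^0(V',2F_j-M)=0 .
\end{equation}
Let $\rho\colon Y\to V'$ be the double cover branched along a general $D\in|2M|$, and put $h=f\circ\rho$. Then $K_Y=\rho^*(K_{V'}+M)$, which is (ii). Property (i) holds because $D$ meets the general fibre of $f_j$ transversally in a non-empty set. Since $D$ is smooth and ample, $\pi_1(V'\setminus D)$ is abelian \cite[Proposition 3.27]{Nori}, hence generated by a meridian. It follows that $Y$ is simply connected.

We prove (iii) in two steps.

\smallskip

$\bullet$ \emph{$\Def(V',f)\sim\Def(V)$.} By Lemma~\ref{standard}\,(ii), a deformation $V'_A$ is the blow-up of a deformation $V_A$ along sections. Let $E_{j,A}$ be the exceptional divisors. Suppose that $f$ extends to $f_A$, and let $F_{j,A}=f_{j,A}^*\OO(1)$. As $H^1(V',\OO)=0$, the bundle $F_{j,A}+E_{j,A}$ is the pull-back of $aK_{V_A}$. Thus $f_{j,A}$ is given by two sections of $aK_{V_A}$ that vanish on the corresponding centres. The common zero scheme of the two sections is \'etale over $A$, so it equals the union of these centres.

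Conversely, any deformation of the two pairs of sections on $V_A$ gives a deformation of $(V',f)$ by blowing up the base schemes. Since $H^1(V,aK_V)=0$, the sections always lift. Hence $\Def(V',f)\to\Def(V)$ is smooth.

\smallskip

$\bullet$ \emph{$\Def(Y,h)\sim\Def(V',f)$.} Since $h$ is finite, the pair $(Y,h)$ has no infinitesimal automorphisms, so $\Def(Y,h)$ is pro-representable. Its tangent space $T^1$ fits in an exact sequence
$$H^0(Y,h^*T_{\PP^1\times\PP^1})\longrightarrow T^1\longrightarrow H^1(Y,T_Y),$$
which is equivariant for the covering involution $\iota$. The anti-invariant parts of $\rho_*h^*T_{\PP^1\times\PP^1}$ and $\rho_*T_Y$ are $\bigoplus_j\OO(2F_j-M)$ and $T_{V'}\otimes M^{-1}$, respectively. By \eqref{vanish}, $\iota$ acts trivially on $T^1$. Having finite order, it then acts trivially on the pro-representing ring.

Therefore $\iota$ extends uniquely to an involution of any deformation $(Y_A,h_A)$, and it preserves $h_A$. Taking the quotient defines a morphism $\Def(Y,h)\to\Def(V',f)$. The cover $Y_A\to V'_A$ is given by a section of $2M_A$, where $M_A$ is an extension of $M$. By uniqueness of extensions, $M_A=N(F_{1,A}+F_{2,A})-K_{V'_A}$. This formula defines an extension of $M$ on every deformation of $(V',f)$, and sections of $2M_A$ lift by \eqref{vanish}. Hence the morphism is smooth.
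\end{proof}

\subsection{The Calabi-Yau manifolds}

Let $S$ be a K3 surface with a hyperk\"ahler triple $(\omega_1,\omega_2,\omega_3)$, and let ${\rm Tw}\to\PP^1$ be its twistor family \cite{HKLR}. As a smooth manifold ${\rm Tw}=S\times\PP^1$, and its complex structure at $(s,\zeta)$ is the direct sum of a complex structure $J_\zeta$ on $S$ and that of $\PP^1$. The K\"ahler form of $J_\zeta$ is $\omega_\zeta=\sum_ax_a(\zeta)\,\omega_a$, where $x(\zeta)$ is a unit vector. In particular, $\omega_\zeta^2$ does not depend on $\zeta$. The period map $q$ embeds $\PP^1$ as a conic in the quadric
$$Q=\{[\sigma]\in\PP H^2(S,\C)\mid\sigma^2=0\},$$
and the relative canonical bundle of ${\rm Tw}$ is the pull-back of $q^*\OO(-1)=\OO(-2)$.

Let $(Y,h,N)$ be as in Proposition~\ref{pencils}. Choose a map $e\colon\PP^1\to\PP^1$ of degree $N/2$, put $g=q\circ e$, and define
\begin{equation}\label{X}
X=(e\circ h_1)^*{\rm Tw}\times_Y(e\circ h_2)^*{\rm Tw}\ \xrightarrow{\ p\ }\ Y .
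\end{equation}
This is a compact complex manifold of dimension 6, diffeomorphic to $Y\times S\times S$.

\begin{proposition}\label{X-metric}
The manifold $X$ is a simply connected Calabi-Yau manifold with a Chern-Ricci flat balanced metric. Moreover, $H^1(X,\OO)=0$ and $H^0(X,T_X)=0$.
\end{proposition}

\begin{proof}
The relative canonical bundle of $p$ is the pull-back of $h_1^*\OO(-N)\otimes h_2^*\OO(-N)$. Hence $K_X$ is trivial by Proposition~\ref{pencils}\,(ii). The two vanishing statements follow from the corresponding ones for the fibres of $p$ and for $Y$, whose canonical bundle is ample.

Let $\eta_1,\eta_2$ be the pull-backs of $\omega_\zeta$ by the two maps $X\to{\rm Tw}$, and let $\omega_Y$ be a K\"ahler form on $Y$. Then $F=\omega_Y+\eta_1+\eta_2$ is a Hermitian metric, and $F^5$ is a linear combination of
$$\omega_Y\wedge\eta_1^2\wedge\eta_2^2,\qquad \omega_Y^2\wedge\eta_1\wedge\eta_2^2,\qquad \omega_Y^2\wedge\eta_1^2\wedge\eta_2 .$$
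The forms $\eta_j^2$ are closed. Each term of $d\eta_j$ contains a 1-form pulled back from $Y$, so $\omega_Y^2\wedge d\eta_j=0$. Thus $F$ is balanced.

Finally, let $\Omega$ be a holomorphic volume form on $X$. The fibres of $p$ are Ricci flat, so $\Omega\wedge\bar\Omega=\mu\wedge\eta_1^2\wedge\eta_2^2$ for a volume form $\mu$ on $Y$. By Yau's theorem \cite{Yau} we can choose $\omega_Y$ with $\omega_Y^2$ a constant multiple of $\mu$. Then $\Omega$ has constant norm, and $F$ is Chern-Ricci flat.
\end{proof}

The next result shows that the twistor fibres contribute only a smooth factor to the deformations.

\begin{proposition}\label{X-def}
$\Def(X)\sim\Def(Y,h)$.
\end{proposition}

\begin{proof}
Let $u=(g\circ h_1,g\circ h_2)\colon Y\to Q\times Q$ be the period map of $p$. We first show that
\begin{equation}\label{period}
\Def(X)\cong\Def(Y,u).
\end{equation}
The fibres of $p$ are products of two K3 surfaces, so $R^1p_*\OO_X=0$. By Lemma~\ref{standard}\,(iii), every deformation $X_A$ comes with a smooth morphism to a deformation $Y_A$.

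A K3 surface has $H^1(\OO)=0$ and $H^0(T)=0$. Hence the Kuranishi family of a fibre of $p$ is the product of the Kuranishi families of its factors, and it is universal at each of its points. By the local Torelli theorem \cite[Chapter VIII]{BHPV}, periods identify its base with an open subset of $Q\times Q$. The local system $R^2p_*\Z$ is trivialized by the product decomposition of $X$. Thus $X_A\to Y_A$ has a period map $u_A\colon Y_A\to Q\times Q$ extending $u$, and locally over $Y$ it is the pull-back of the Kuranishi family by $u_A$.

Conversely, any $(Y_A,u_A)$ defines such pull-backs locally over $Y$. Since $p_*T_{X/Y}=0$, an isomorphism over $Y_A$ between two local deformations that reduces to the identity modulo $\frm$ is unique. So the local pull-backs glue, in a unique way. This proves \eqref{period}.

\smallskip

Now let $D_g(A)$ be the set of morphisms $\PP^1\times{\rm Spec}\,A\to Q$ extending $g$. Since $T_Q$ is globally generated, $H^1(\PP^1,g^*T_Q)=0$, so $D_g$ is smooth. It remains to prove that the morphism given by composition,
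\begin{equation}\label{composition}
\Def(Y,h)\times D_g\times D_g\longrightarrow\Def(Y,u),
\end{equation}
is smooth. The key point is that the map
\begin{equation}\label{inj}
dg\colon H^1(Y,h_j^*T_{\PP^1})\longrightarrow H^1(Y,h_j^*g^*T_Q)
\end{equation}
is injective. Indeed, $h_{j*}\OO_Y=\OO_{\PP^1}$, and $\mathcal R=R^1h_{j*}\OO_Y$ is locally free \cite[Section III.11]{BHPV}. Both $T_{\PP^1}$ and $g^*T_Q$ have vanishing $H^1$. The Leray sequence therefore identifies \eqref{inj} with
$$H^0(\PP^1,\mathcal R\otimes T_{\PP^1})\longrightarrow H^0(\PP^1,\mathcal R\otimes g^*T_Q),$$
which is injective because $g$ is not constant.

Let $A\to A'$ be a small extension with kernel $I$. Suppose given $(Y_{A'},h'_1,h'_2,g'_1,g'_2)$ over $A'$, and a lifting $(Y_A,u_{1,A},u_{2,A})$ of $(Y_{A'},g'_1\circ h'_1,g'_2\circ h'_2)$. Choose liftings $g_{j,A}$ of $g'_j$. The obstruction to extending $h'_j$ to $Y_A$ lies in $H^1(Y,h_j^*T_{\PP^1})\otimes I$. Its image under \eqref{inj} is the obstruction to extending $g'_j\circ h'_j$, which vanishes because $u_{j,A}$ exists. So $h'_j$ has an extension $h_{j,A}$.

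The maps $u_{j,A}$ and $g_{j,A}\circ h_{j,A}$ differ by an element of
$$H^0(Y,h_j^*g^*T_Q)\otimes I=H^0(\PP^1,g^*T_Q)\otimes I .$$
Correcting $g_{j,A}$ by this element, we obtain $u_{j,A}=g_{j,A}\circ h_{j,A}$. Hence \eqref{composition} is smooth.
\end{proof}

Combining Lemma~\ref{surface} with Propositions~\ref{pencils}, \ref{X-metric} and~\ref{X-def}, we get our main result.

\begin{theorem}\label{main-six}
For every singularity $(Z,z)$ defined over $\Q$ there is a simply connected Calabi-Yau manifold $X$ of complex dimension $6$, with a Chern-Ricci flat balanced metric, whose Kuranishi space has the same singularity type as $(Z,z)$.
\end{theorem}

\begin{remark}
{\rm
Since $H^1(X,\OO)=0$, the canonical bundle remains trivial on all small deformations of $X$. Thus the singularities do not come from deformations that leave the Calabi-Yau class. They do not come from automorphisms either, since $H^0(X,T_X)=0$ and so the Kuranishi family is universal.
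}
\end{remark}

\begin{corollary}
Let $n=6$ or $n\geq8$. The Kuranishi space of a simply connected balanced Calabi-Yau manifold of complex dimension $n$ can be everywhere non-reduced, and it can have arbitrarily many irreducible components of pairwise different dimensions. In fact, it can have the type of any singularity defined over $\Q$.
\end{corollary}

\begin{proof}
For $n\geq8$ take $X\times X'$, where $X'\subset\PP^{n-5}$ is a smooth hypersurface of degree $n-4$. A product of balanced manifolds is balanced. Both factors have $H^1(\OO)=0$ and $H^0(T)=0$, so the Kuranishi space of the product is the product of their Kuranishi spaces. That of $X'$ is smooth.
\end{proof}

\begin{question}
{\rm Does Theorem~\ref{main-six} hold in complex dimension 3?}
\end{question}

\section{The space of complex structures on 2-step nilmanifolds}\label{sec:nil}

\noindent
In this section we prove Murphy's law for nilmanifolds. These will be torus bundles as in Subsection~\ref{subsec:bundles}. The fibre is a product of elliptic curves with parameters $\tau_1,\ldots,\tau_k$, and the base is a product of 2-dimensional complex tori, each of which imposes one condition on the fibre.

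\subsection{Elementary equations}

We call an equation \emph{elementary} if it has one of the following forms, with distinct indices $a,b,c$ and $\epsilon\in\{0,1\}$:
$$\text{(E1)}\ \ \tau_c=\tau_a+\epsilon,\qquad\quad \text{(E2)}\ \ \tau_c=\tau_a+\tau_b,\qquad\quad \text{(E3)}\ \ \tau_c=\tau_a\tau_b .$$

\begin{lemma}\label{equations}
Let $(Z,z)$ be a singularity defined over $\Q$. There are a system $\mathcal E$ of elementary equations in variables $\tau_1,\ldots,\tau_k$ and a solution $\tau^0\in\C^k$ such that:
\begin{itemize}
\item[\textit{(i)}] the germ at $\tau^0$ of the scheme defined by $\mathcal E$ is isomorphic to $(Z,z)\times(\C,0)$;
\item[\textit{(ii)}] two equations of $\mathcal E$ have at most one variable in common;
\item[\textit{(iii)}] no coordinate $\tau_j^0$ is real or equal to $\pm i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be defined near $z$ by polynomials $P_l\in\Z[t_1,\ldots,t_s]$. Add a variable $\lambda$ and put $u_j=t_j+\lambda$. Write
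$$P_l(u_1-\lambda,\ldots,u_s-\lambda)=P_l^+-P_l^-,$$
where $P_l^\pm$ are non-constant polynomials in $(u,\lambda)$ with non-negative integer coefficients. Each $P_l^\pm$ can be computed from $u_1,\ldots,u_s,\lambda$ by sums, products and additions of~$1$. All intermediate results are again non-constant with non-negative coefficients. Introducing a variable for each intermediate result and imposing $P_l^+=P_l^-$, we get a system that defines $Z\times\C$.

Next, replace each occurrence of a variable in this system by a new variable, and add an equation (E1) with $\epsilon=0$ equating it to the old one. The resulting system is elementary and satisfies (i) and (ii).

Along the line $\{z\}\times\C$, each variable is a non-constant polynomial in $\lambda$, because its homogeneous part of top degree in $(u,\lambda)$ is positive at $(1,\ldots,1)$. So (iii) holds for $\lambda$ outside a nowhere dense set.
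\end{proof}

Let $\Lambda=\Lambda_1\oplus\cdots\oplus\Lambda_k$, where $\Lambda_j=\Z^2$ has coordinates $(x_j,y_j)$, and let
$$W=\{y_j=\tau_j^0x_j\ \text{ for all } j\}\subset\Lambda_\C .$$
By (iii) we have $\Lambda_\C=W\oplus\overline W$. We define rational subspaces $L_\nu\subset\Lambda_\C$, indexed by $\nu\in\{1,\ldots,k\}\sqcup\mathcal E$. For an index $j$, put $L_j=\Lambda_j\otimes\C$. For an equation $\nu$, the space $L_\nu$ lies in the sum of the $L_j$ whose variables occur in $\nu$, and it is cut out there as follows:
$$\begin{array}{lll}
\text{(E1)} & x_c=x_a, & y_c=y_a+\epsilon x_a;\\[2pt]
\text{(E2)} & x_c=x_a=x_b,\quad & y_c=y_a+y_b;\\[2pt]
\text{(E3)} & x_c=x_a, & x_b=y_a,\quad y_c=y_b .
\end{array}$$
Thus $\dim L_\nu$ is 2 or 3. In each case $\ell_\nu^0=L_\nu\cap W$ is a line, on which $x_j$, respectively $x_a$, does not vanish. Consider the incidence scheme
$$Z'=\big\{\big((\ell_\nu),W'\big)\in\textstyle\prod_\nu\PP(L_\nu)\times\Gr(k,\Lambda_\C)\ \big|\ \ell_\nu\subset W'\ \text{ for all }\nu\big\}.$$

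\begin{lemma}\label{incidence}
The germ of $Z'$ at $((\ell^0_\nu),W)$ is isomorphic to $(Z,z)\times(\C,0)$. Moreover, the images $U_\nu$ of the spaces $L_\nu$ in $\Lambda_\C/W$ satisfy $U_\nu\cap U_\mu=0$ for $\nu\neq\mu$.
\end{lemma}

\begin{proof}
Consider a point of the germ with values in an Artin ring. For an index $j$, the line $\ell_j$ is generated by a vector $(1,\tau_j)$. These $k$ vectors generate a direct summand of rank $k$, which must be $W'$. For an equation $\nu$, normalize the generator of $\ell_\nu$ by $x_a=1$. The definition of $L_\nu$ shows that such a vector in $L_\nu\cap W'$ exists if and only if $\tau$ satisfies $\nu$, and that it is then unique. This gives the first assertion.

Use the coordinates $w_j=y_j-\tau^0_jx_j$ on $\Lambda_\C/W$. Then $U_j$ is the $j$-th axis. For an equation $\nu$, the space $U_\nu$ lies in the coordinate subspace of its variables. In the three respective cases it satisfies
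$$w_c=w_a,\qquad w_c=w_a+w_b,\qquad w_c=w_b+\tau^0_bw_a .$$
In particular, it contains no axis. The second assertion now follows from Lemma~\ref{equations}\,(ii).
\end{proof}

\subsection{The nilmanifolds}

We next realize each incidence condition by a 2-dimensional complex torus.

\begin{lemma}\label{tori}
For each $\nu$ there are a complex structure on $\frv_\nu=\R^4$, a positive $(1,1)$-form $\omega_\nu$, and a $2$-form $c_\nu\in\bigwedge^2(\Z^4)^*\otimes(L_\nu\cap\Lambda)$ such that:
\begin{itemize}
\item[\textit{(i)}] $c_\nu(\bigwedge^2\frv_\nu^{0,1})=\ell_\nu^0$, and the map $U\mapsto c_\nu(\bigwedge^2U)$ from $\Gr(2,\frv_\nu\otimes\C)$ to $\PP(L_\nu)$ is a submersion at $\frv_\nu^{0,1}$;
\item[\textit{(ii)}] $c_\nu\wedge\omega_\nu=0$;
\item[\textit{(iii)}] the pairing $b_\nu\colon\frv_\nu^{1,0}\times\frv_\nu^{0,1}\to U_\nu$ induced by $c_\nu$ has no kernel in the first variable.
\end{itemize}
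\end{lemma}

\begin{proof}
The forms
$$a_1^\pm=e^{12}\pm e^{34},\qquad a_2^\pm=e^{13}\pm e^{42},\qquad a_3^\pm=e^{14}\pm e^{23}$$
are orthogonal for the wedge product, with squares $\pm2$. Let $\lambda_1,\ldots,\lambda_d$ be a basis of $L_\nu\cap\Lambda$, and let $\sum_jv_j\lambda_j$ generate $\ell^0_\nu$. If $d=2$, we choose the basis so that $v=(1,\tau^0_a)$ for some index $a$. Put $c_\nu=\sum_ja_j^-\otimes\lambda_j$ and
$$\sigma=-\frac12\sum_jv_ja_j^-+R\,(a_2^++ia_3^+)+\frac{\sum_jv_j^2}{16R}\,(a_2^+-ia_3^+).$$
Then $\sigma^2=0$ and $\sigma\cdot a_j^-=v_j$, and $\sigma\cdot\bar\sigma>0$ for $R$ large. So $\sigma$ is a $(2,0)$-form for a complex structure with $\frv_\nu^{0,1}=\ker\sigma$. The real form $a_1^+$ is orthogonal to $\sigma$ and has positive square. Hence one of $\pm a_1^+$ is a positive $(1,1)$-form $\omega_\nu$, and (ii) holds.

Identify the Grassmannian with the quadric $\{[\sigma']\mid\sigma'^{\,2}=0\}$ by $U=\ker\sigma'$. The map in (i) becomes $[\sigma']\mapsto[\sum_j(\sigma'\cdot a_j^-)\lambda_j]$. The form $\sigma$ is not in the span of the $a_j^-$, so these are linearly independent functionals on $\sigma^\perp$. This proves (i).

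As $\xi$ runs over the annihilator of $W$, the form $\xi(c_\nu)$ runs over all $\gamma=\sum_jr_ja_j^-$ with $\sum_jr_jv_j=0$. One of these has $\gamma^2\neq0$. For $d=3$ this is because a non-degenerate 3-dimensional quadratic space has no isotropic plane, and for $d=2$ it is because $\tau^0_a\neq\pm i$. Since $\gamma^{0,2}=0$, we have $(\gamma^{1,1})^2=\gamma^2\ne0$. So $\gamma^{1,1}$ is non-degenerate, which gives (iii).
\end{proof}

\begin{theorem}\label{main-nil}
For every singularity $(Z,z)$ defined over $\Q$ there is a $2$-step complex nilmanifold $X=(\Gamma\backslash G,J)$ with an invariant balanced metric such that both the Kuranishi space of $X$ and the germ at $J$ of the space of complex structures on the Lie algebra $\frg$ of $G$ have the same singularity type as $(Z,z)$.
\end{theorem}

Here the space of complex structures on $\frg$ is regarded, through $J\mapsto\frg^{0,1}$, as an open subset of the scheme $\mathcal S$ of subalgebras of $\frg_\C$ of half the dimension.

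\begin{proof}
Let $B=\prod_\nu\frv_\nu/\Z^4$ and $\Theta=\sum_\nu c_\nu$. Condition \eqref{type} holds by Lemma~\ref{tori}\,(i). The resulting torus bundle $X$ is a complex nilmanifold with
$$\frg=\bigoplus_\nu\frv_\nu\oplus\Lambda_\R,\qquad \frn_0:=\frg^{0,1}=\bigoplus_\nu\frv_\nu^{0,1}\oplus W .$$
The only non-zero brackets are $[v,v']=-c_\nu(v,v')$ for $v,v'\in\frv_\nu$. By Lemma~\ref{tori}\,(ii) and Proposition~\ref{metrics}\,(i), $X$ has an invariant balanced metric.

Invariant forms compute $H^*(X,\OO)$ (see \cite{CFGU} for torus bundles and \cite{HST} in general). They also compute $H^*(X,T_X)$, since $T_X$ is an extension of trivial bundles with invariant frames. So $\Def(X)$ is the deformation functor of the invariant part of the Kodaira-Spencer algebra \cite{GM,Ro-def}. The Maurer-Cartan functor of this invariant part is the formal neighbourhood of $\frn_0$ in $\mathcal S$, and it is smooth over the deformation functor. It therefore suffices to determine the germ $(\mathcal S,\frn_0)$.

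An $A$-point $\frn$ of this germ is the graph of a linear map $\delta\colon\frn_0\to\bar\frn_0\otimes\frm$. Its blocks are
$$\delta_{\nu\mu}\colon\frv_\mu^{0,1}\to\frv_\nu^{1,0},\qquad \delta_{\nu0}\colon W\to\frv_\nu^{1,0},\qquad \delta_{0\mu}\colon\frv_\mu^{0,1}\to\overline W,\qquad \delta_{00}\colon W\to\overline W,$$
all with coefficients in $\frm$. Let $I\subset A$ be the ideal generated by the entries of all the $\delta_{\nu0}$ and of all the $\delta_{\nu\mu}$ with $\nu\neq\mu$. We claim that $I=0$.

First observe that an element of $\frn$ lying in $\Lambda_\C\otimes I$ has the form $w+\delta_{00}w$ with $w\in W\otimes I$. Hence its image in $(\Lambda_\C/W)\otimes I/\frm I$ is zero. We apply this to two kinds of brackets. For $w\in W$ and $v\in\frv_\nu^{0,1}$ we have
$$[w+\delta w,\,v+\delta v]\equiv[\delta_{\nu0}w,v]\pmod{\frm I},$$
so $b_\nu(\delta_{\nu0}w,v)\equiv0$. For $u\in\frv_\mu^{0,1}$ and $v\in\frv_\nu^{0,1}$ with $\mu\neq\nu$ we have
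$$[u+\delta u,\,v+\delta v]\equiv[\delta_{\nu\mu}u,v]+[u,\delta_{\mu\nu}v]\pmod{\frm I},$$
so $b_\nu(\delta_{\nu\mu}u,v)\equiv b_\mu(\delta_{\mu\nu}v,u)$. Since $U_\nu\cap U_\mu=0$, both sides vanish modulo $\frm I$. By Lemma~\ref{tori}\,(iii), all the generators of $I$ lie in $\frm I$. Hence $I=0$, as claimed.

Let $\frv_{\nu,A}$ and $W_A$ be the graphs of $\delta_{\nu\nu}$ and $\delta_{00}$. When $I=0$, the graph of $\delta$ is a subalgebra if and only if $c_\nu(\bigwedge^2\frv_{\nu,A})\subset W_A$ for all $\nu$, and the blocks $\delta_{0\mu}$ are arbitrary. By Lemma~\ref{tori}\,(i), this exhibits $(\mathcal S,\frn_0)$ as smooth over the germ of $Z'$. The theorem follows from Lemma~\ref{incidence}.
\end{proof}

We close this section with a topological restriction which, in contrast, does hold in every dimension. It answers the question at the end of \cite[Section 4]{LU}. Recall that $F$ is \emph{strongly Gauduchon} if $\partial F^{n-1}=\db\eta$ for some $(n,n-2)$-form $\eta$. Balanced metrics have this property.

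\begin{proposition}
A complex nilmanifold of complex dimension $n\geq2$ with a strongly Gauduchon metric has $b_1\geq3$.
\end{proposition}

\begin{proof}
By \cite{Salamon} there is a non-zero closed invariant $(1,0)$-form $\omega^1$, so $b_1\geq2$. Suppose that $b_1=2$. Then $\frg/[\frg,[\frg,\frg]]$ is the 3-dimensional Heisenberg algebra, so $i\omega^1\wedge\bar\omega^1$ is exact. The form $F^{n-1}-\eta-\bar\eta$ is closed, and Stokes' theorem gives $\int_Xi\omega^1\wedge\bar\omega^1\wedge F^{n-1}=0$. This contradicts the positivity of $F$.
\end{proof}

\section{On the double complex of compact AK manifolds with balanced metrics}\label{sec:FSS}

\noindent
In this section we show that the coexistence of an AK and a balanced metric places no restriction on the shapes that can occur in the double complex $A_X=(\Omega^{*,*}(X),\partial,\db)$.

We recall from \cite{KQ,Stelzig} that a bounded double complex is a direct sum of \emph{squares} and \emph{zigzags}, with uniquely determined multiplicities. A zigzag of length $L$ has a basis of $L$ elements of pure bidegree, lying in at most two consecutive total degrees and joined in a chain by alternating $\partial$ and $\db$ arrows. Up to a shift of bidegrees, there is one zigzag of length 1 and there are two of each length $L\geq2$. These two are exchanged by conjugation if $L$ is even, and by duality if $L$ is odd.

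The zigzags of $A_X$ determine the FSS and the Dolbeault, Bott-Chern and Aeppli cohomologies of $X$. In particular, $d_r\neq0$ if and only if $A_X$ has a zigzag summand of length $2r$.

Throughout the section we take $\Lambda=\Z[i]\subset\C$. Thus $X\to B$ is an elliptic bundle with $d\varphi=\alpha+\beta$, where $\alpha$ and $\beta$ are closed of bidegrees $(2,0)$ and $(1,1)$. We have
\begin{equation}\label{dphi}
\partial\varphi=\alpha,\qquad \db\varphi=\beta,\qquad \partial\bar\varphi=\bar\beta,\qquad \db\bar\varphi=\bar\alpha .
\end{equation}

\begin{lemma}\label{summand}
Let $\mathcal N,\mathcal N'$ be finite-dimensional spaces of forms on $B$, spanned by closed forms of pure bidegree and stable under multiplication by $\alpha,\bar\alpha,\beta,\bar\beta$. Suppose that the pairing $\int_B\colon\mathcal N\times\mathcal N'\to\C$ is perfect. Then $K(\mathcal N)=\mathcal N\otimes\bigwedge\langle\varphi,\bar\varphi\rangle$ and $K(\mathcal N')$ are direct summands of $A_X$, and they are dual to each other.
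\end{lemma}

\begin{proof}
By \eqref{dphi} both spaces are double subcomplexes, and integration over $X$ pairs them perfectly. By Stokes' theorem, the annihilator of either one in $A_X$ is a double subcomplex. It is a complement to the other.
\end{proof}

We use two kinds of factors for the base, each in a flat and in a simply connected version:

\smallskip

$\bullet$ A surface $S$ with a nowhere vanishing holomorphic 2-form $\sigma$ whose class lies in $H^2(S,\Z[i])$. In the flat version $S=\C^2/\Z[i]^2$ and $\sigma=dz_1\wedge dz_2$. In the simply connected version $S$ is a K3 surface with period $t_1+it_2$, where $t_1,t_2$ are orthogonal integral classes of square 2. It exists by the surjectivity of the period map \cite[Chapter VIII]{BHPV}.

\smallskip

$\bullet$ A manifold $P$ with a non-zero closed semipositive $(1,1)$-form $f$ of integral class such that $f^2=0$. In the flat version $P$ is an elliptic curve and $f$ is its invariant form of area 1. In the simply connected version $P$ is an elliptic K3 surface with a section, and $f$ is the pull-back of a form of area 1 on $\PP^1$.

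\smallskip

For $\ell\geq3$ let $B=S_1\times\cdots\times S_{\ell-1}\times P_1\times\cdots\times P_{2\ell}$, with all the factors in the same version. Put
$$\alpha=\sigma_1+\cdots+\sigma_{\ell-1},\qquad \beta=\beta_1+i\beta_2,$$
where
$$\beta_1=f_1+\cdots+f_{\ell-1}-f_\ell,\qquad \beta_2=f_{\ell+1}+\cdots+f_{2\ell-1}-f_{2\ell}.$$
Let $X_\ell$ be the corresponding elliptic bundle. It is Calabi-Yau. In the flat version it is a 2-step nilmanifold of complex dimension $4\ell-1$. In the other version it has dimension $6\ell-1$. It is then simply connected, because the sections of $P_1$ and $P_{\ell+1}$ show that $\pi_2(B)\to\Z[i]$ is onto.

\begin{proposition}\label{Xl-metrics}
For every compact K\"ahler manifold $Y$, possibly a point, $X_\ell\times Y$ has both a balanced metric and an AK metric.
\end{proposition}

\begin{proof}
The product is the elliptic bundle over $B\times Y$ with the same forms $\alpha$ and $\beta$. Write $\beta=\sum_j\varepsilon_jf_j$, where $\varepsilon_j\in\{\pm1,\pm i\}$. Take a product K\"ahler form $\omega$ on $B\times Y$, and let $m$ and ${\rm Vol}$ be the dimension and the volume of $B\times Y$. Let $t_j>0$ be the mean value of the trace of $f_j$, and let $s_j=\int_{S_j}\sigma_j\wedge\bar\sigma_j\,/\,{\rm Vol}(S_j)>0$. By rescaling the factors, the numbers $t_j$ and $s_j$ can be given arbitrary positive values. Since $f_j^2=0$, we have
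$$\int(\alpha+\beta)\wedge\frac{\omega^{m-1}}{(m-1)!}={\rm Vol}\cdot\sum_j\varepsilon_jt_j,$$
$$\int(\beta\wedge\bar\beta-\alpha\wedge\bar\alpha)\wedge\frac{\omega^{m-2}}{(m-2)!}={\rm Vol}\cdot\Big(\Big|\sum_j\varepsilon_jt_j\Big|^2-\sum_jt_j^2-\sum_js_j\Big).$$
All four values of $\varepsilon_j$ occur, so the first expression vanishes for suitable $t_j$. For the second, take $t_1=t_2=1$ and the other $t_j$ small. Then $|\sum_j\varepsilon_jt_j|^2-\sum_jt_j^2>0$, and we choose the $s_j$ to have this sum. Now apply Proposition~\ref{metrics}.
\end{proof}

\begin{proposition}\label{shapes}
Every zigzag of length at most $2\ell$ is, up to a shift, a direct summand of $K(\mathcal N)$ for some pair $(\mathcal N,\mathcal N')$ as in Lemma~\ref{summand}. In particular, it is a direct summand of $A_{X_\ell}$ up to a shift.
\end{proposition}

\begin{proof}
Fix $0\leq a\leq\ell-1$. Let $\kappa$ be the product of K\"ahler forms on the factors $S_{a+1},\ldots,S_{\ell-1}$. Let $\kappa'$ be the product of K\"ahler forms on all the $P_j$ in the simply connected version, and let $\kappa'=1$ in the flat version. For bidegree reasons, $\alpha\wedge\kappa=(\sigma_1+\cdots+\sigma_a)\wedge\kappa$. So the algebra
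$$R=\C[\alpha,\bar\alpha,\beta_1,\beta_2]\big/\big(\alpha^{a+1},\bar\alpha^{a+1},\beta_1^{\ell+1},\beta_2^{\ell+1}\big),$$
in which the four symbols are regarded as indeterminates, acts on $\kappa$ and on $\kappa\wedge\kappa'$. Put $\mathcal N=R\,\kappa$ and $\mathcal N'=R\,\kappa\wedge\kappa'$.

The integral of a monomial of $R$ against $\kappa^2\wedge\kappa'$ is non-zero exactly for the top monomial $\alpha^a\bar\alpha^a\beta_1^\ell\beta_2^\ell$. Hence the induced pairing on $R$ is perfect. It follows that $\mathcal N\cong R\cong\mathcal N'$ and that Lemma~\ref{summand} applies.

Give weight 1 to $\alpha,\bar\alpha,\beta_1,\beta_2,\varphi,\bar\varphi$. By \eqref{dphi}, both differentials of $K(\mathcal N)$ preserve the weight. In weights $\leq\ell$ the relations $\beta_1^{\ell+1}=\beta_2^{\ell+1}=0$ play no role, so $\beta$ and $\bar\beta$ behave as independent variables. In these weights $K(\mathcal N)$ therefore coincides, up to a shift, with $C\otimes\overline C$, where
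$$C=\C[\alpha,\beta]/(\alpha^{a+1})\otimes\textstyle\bigwedge\langle\varphi\rangle,\qquad \partial\varphi=\alpha,\quad \db\varphi=\beta .$$
Let $C_j$ be the part of $C$ of weight $j$. Since $C_0=\C$, both $C_j$ and $\overline C_j$ are direct summands of $K(\mathcal N)$ for $j\leq\ell$.

For $j\geq1$, the complex $C_j$ is the chain
$$\beta^j\ \xleftarrow{\ \db\ }\ \varphi\beta^{j-1}\ \xrightarrow{\ \partial\ }\ \alpha\beta^{j-1}\ \xleftarrow{\ \db\ }\ \varphi\alpha\beta^{j-2}\ \xrightarrow{\ \partial\ }\ \cdots\ \xleftarrow{\ \db\ }\ \varphi\alpha^{j-1}\ \xrightarrow{\ \partial\ }\ \alpha^j,$$
with the terms divisible by $\alpha^{a+1}$ deleted. For $j=a+1$ only the last term is deleted, so $C_j$ and $\overline C_j$ are the two zigzags of length $2a+2$. For $j=a$ nothing is deleted, and $C_j$ is a zigzag of length $2a+1$. The other zigzag of this length is its dual, which is a summand of $K(\mathcal N')$. Letting $a$ vary, we obtain all lengths up to $2\ell$.
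\end{proof}

\begin{corollary}\label{cor-FSS}
For every $\ell\geq3$ there are a $2$-step complex nilmanifold of complex dimension $4\ell-1$ and a simply connected Calabi-Yau manifold of complex dimension $6\ell-1$, each with both an AK metric and a balanced metric, on which the Fr\"olicher differentials $d_1,\ldots,d_\ell$ are all non-zero.
\end{corollary}

We can also prescribe the relative positions and the multiplicities of the zigzags. We write $K[p,q]$ for the double complex $K$ with bidegrees raised by $(p,q)$.

\begin{theorem}\label{main-FSS}
Let $K$ be a finite direct sum of zigzags. There are an integer $c$ and a Calabi-Yau manifold $X$, admitting both an AK metric and a balanced metric, such that $K[c,c]$ is a direct summand of $A_X$. One can take $X$ to be simply connected. Alternatively, one can take $X$ to be a $2$-step nilmanifold on which the complex structure and both metrics are invariant.
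\end{theorem}

\begin{proof}
Write $K=K_1\oplus\cdots\oplus K_M$ as a sum of zigzags, and choose $\ell\geq3$ such that they all have length at most $2\ell$. By Proposition~\ref{shapes}, some shift $K_\mu[p_\mu,q_\mu]$ is a summand of a complex $K(\mathcal N_\mu)\subset A_{X_\ell}$ as in Lemma~\ref{summand}. Choose $e\geq1$ with $|p_\mu|,|q_\mu|\leq e$ for all $\mu$.

Let $Y$ be a K\"ahler manifold with $h^{p,q}(Y)\geq M$ whenever $2e\leq p,q\leq4e$. In the flat version we take a torus of dimension $4e+M$. In the simply connected version we take a product of $4e+M$ smooth quintic threefolds. To check the condition in this case, assume by symmetry that $q\leq p$, so that $q\leq p\leq2q$. Any $q$ of the factors then give a class of bidegree $(p,q)$, namely a product of $p-q$ classes of bidegree $(2,1)$ and $2q-p$ classes of bidegree $(1,1)$. There are at least $M$ choices of these factors, and they give independent classes.

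Put $X=X_\ell\times Y$. It has the required metrics by Proposition~\ref{Xl-metrics}, and in the flat version they are invariant. Apply Lemma~\ref{summand} on $B\times Y$, after tensoring $\mathcal N_\mu$ and its dual space with the harmonic forms of $Y$. We find that $K_\mu[p_\mu+p,q_\mu+q]$ has multiplicity at least $h^{p,q}(Y)$ in $A_X$. Taking $c=3e$ and $(p,q)=(c-p_\mu,c-q_\mu)$, each $K_\mu[c,c]$ has multiplicity at least $M$. Hence $K[c,c]$ is a direct summand of $A_X$.
\end{proof}

\begin{remark}
{\rm
The shift in Theorem~\ref{main-FSS} cannot be omitted, because the AK condition does restrict the double complex in low degree. Holomorphic 1-forms on a compact AK manifold are closed \cite{JY}, and the Aeppli and Bott-Chern numbers of bidegree $(0,1)$ differ by at most one \cite{CR}. The theorem shows that no condition of this kind can exclude a finite configuration of zigzags in all degrees. It gives no control on the complementary summand of $A_X$.
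}
\end{remark}

\begin{question}
{\rm Which singularities occur in the Kuranishi spaces of Calabi-Yau manifolds that admit both an AK metric and a balanced metric?}
\end{question}

\end{document}
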